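\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Borel}{\mathcal{B}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\salg}{\sigma\text{-}\mathrm{alg}_G}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\rh}{h^{\mathrm{Rok}}_G}
\newcommand{\ksh}{h^{\mathrm{KS}}_G}

\begin{document}

\title[Generators with prescribed marginals]{Generators with prescribed marginals for actions of countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

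\begin{abstract}
Seward proved that a non-atomic ergodic action of a countably infinite group has a generating partition with any given distribution $p$ whose Shannon entropy exceeds the Rokhlin entropy. Under the same hypotheses we make the partition exactly independent on any given finite window. For free actions we can instead copy, exactly and up to the optimal entropy threshold, a finite marginal of any fully supported process which is isomorphic to a Bernoulli shift with finite base or is a Markov field satisfying Dobrushin's condition. This gives a Grillenberger--Krengel theorem for all countably infinite groups. We show that the statement for arbitrary target processes is true for amenable groups and false for free groups, even when the target is weakly contained in the action.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a countably infinite group and let $G \acts (X,\mu)$ be an ergodic measure-preserving action on a non-atomic standard probability space. We regard a countable ordered partition of $X$ as a Borel map $\alpha : X \to A$. We write $\sH(\alpha)$ for its Shannon entropy and $\salg(\alpha)$ for the $\sigma$-algebra generated by its translates. Given a $G$-invariant sub-$\sigma$-algebra $\cF$, we say that $\alpha$ \emph{generates over $\cF$} if $\salg(\alpha) \vee \cF = \Borel(X)$ modulo null sets. The \emph{Rokhlin entropy} $\rh(X,\mu|\cF)$ is the infimum of $\sH(\alpha|\cF)$ over all such $\alpha$. We omit $\cF$ when it is trivial.

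For $G = \Z$, Krieger \cite{Kr} showed that entropy controls the number of pieces needed in a generator, and Denker \cite{De} controlled their measures approximately. Grillenberger and Krengel \cite{GK} went further and prescribed exactly the joint distribution of finitely many consecutive translates of the generator. Related coding theorems for $\Z$ are due to Kieffer \cite{Ki} and to Alpern and Prasad \cite{AP}. For general groups the distribution of the generator itself can be prescribed.

\begin{thm*}[Seward {\cite[Theorem 1.1]{S1}}]
If $p$ is a finite or countable probability vector and $\rh(X,\mu|\cF) < \sH(p)$, then some partition with distribution $p$ generates over $\cF$.
\end{thm*}

Alpeev and Seward \cite{AS} extended this to non-ergodic actions. Concerning joint distributions over general groups, the strongest result we know of is the following approximate one, which refines a theorem of Ab\'ert and Weiss \cite{AW}.

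\begin{thm*}[Seward \cite{S2}]
If the action is free and $\rh(X,\mu) < \sH(p) < \infty$, then for all finite $T \subseteq G$ and $\epsilon > 0$ some generating partition $\alpha$ with distribution $p$ satisfies $\frac{1}{|T|}\sH(\bigvee_{t \in T} t\alpha) > \sH(p) - \epsilon$.
\end{thm*}

Our first theorem contains both of these. It removes the $\epsilon$ from the second while keeping the hypotheses of the first. For finite $S \subseteq G$, let $X_S$ be the set of $x$ for which the points $sx$, $s \in S$, are distinct.

\begin{thm} \label{THM IND}
Let $G \acts (X,\mu)$ be ergodic and non-atomic, but not necessarily free. Let $p$ be a finite or countable probability vector with $\rh(X,\mu|\cF) < \sH(p)$, and let $T \subseteq G$ be finite. Then there is a partition $\alpha$ with distribution $p$ which generates over $\cF$ and satisfies
$$\mu\big(\{x \in X_S : \alpha(sx) = a_s \text{ for all } s \in S\}\big) = \mu(X_S) \prod_{s \in S} p_{a_s}$$
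for all $S \subseteq T$ and all $(a_s)_{s \in S}$. In particular, if the action is free then the partitions $t^{-1}\alpha$, $t \in T$, are mutually independent.
\end{thm}

Next we consider other joint distributions. Let $A$ be finite with $|A| \geq 2$, and let $G$ act on $A^G$ by $(g\omega)(h) = \omega(hg)$. For an invariant probability measure $\nu$ on $A^G$, write $\nu_T$ for its marginal on $A^T$. The \emph{law} of $\alpha : X \to A$ is the image of $\mu$ under $x \mapsto (\alpha(gx))_{g \in G}$. We say that $X$ \emph{realizes} $\pi \in \Prob(A^T)$ \emph{over $\cF$} if some $\alpha$ which generates over $\cF$ has a law with $T$-marginal $\pi$.

Suppose that $X$ realizes every finite marginal of an ergodic measure $\nu$. Then $\rh(X,\mu) \leq \rh(A^G,\nu)$, because Rokhlin entropy is upper semicontinuous \cite{AS}. Also $(A^G,\nu)$ is \emph{weakly contained} in $X$, meaning that the law of each of its finite partitions is a weak$^*$ limit of laws of partitions of $X$. One would like to know whether these two conditions suffice once the inequality is strict. Some assumption on the support is needed, since already for $\Z$ a marginal can force the eigenvalue $-1$. We will assume that $\nu$ has full support.

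We prove sufficiency for two classes of measures. Say that $\nu$ has the \emph{weak Pinsker property} if for every $\epsilon > 0$ it is isomorphic to the product of a Bernoulli shift with finite base and an action of Rokhlin entropy less than $\epsilon$. Say that $\nu$ has \emph{summable influences} if there is a non-negative $\Delta \in \ell^1(G)$ such that
\begin{equation} \label{EQN INF}
\big\| \nu\big(\omega(1) \in \cdot \,\big|\, \omega|_S = \tau\big) - \nu\big(\omega(1) \in \cdot \,\big|\, \omega|_S = \tau'\big) \big\|_{\mathrm{TV}} \leq \sum_{g \,:\, \tau(g) \neq \tau'(g)} \Delta(g)
\end{equation}
for all finite $S \subseteq G \setminus \{1\}$ and all $\tau,\tau' \in A^S$. Call $\nu$ a \emph{Markov field} if the conditional law of $\omega(1)$ given the other coordinates depends only on a fixed finite set of them. A fully supported Markov field satisfying Dobrushin's uniqueness condition is free and ergodic, and it has summable influences by the comparison theorem \cite[Theorem 8.20]{Ge}. This covers every finite-range interaction at high temperature.

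\begin{thm} \label{THM GK}
Let $G \acts (X,\mu)$ be free and ergodic. Let $\nu$ be a free ergodic measure on $A^G$ with full support and with $\rh(X,\mu|\cF) < \rh(A^G,\nu)$. Assume that either
\begin{enumerate}
\item[\rm (i)] $\nu$ has the weak Pinsker property and is weakly contained in $X$; or
\item[\rm (ii)] $\nu$ has summable influences.
\end{enumerate}
Then $X$ realizes $\nu_T$ over $\cF$ for every finite $T \subseteq G$.
\end{thm}

By \cite{AW}, clause (i) holds for every free $X$ when $\nu$ is isomorphic to a Bernoulli shift with finite base. The entropy threshold is optimal by the semicontinuity noted above. In general, however, the two necessary conditions are not sufficient, no matter how large the entropy gap is.

\begin{thm} \label{THM FAIL}
Let $G$ be a finitely generated non-abelian free group and let $0 < a < b < \infty$. There are a free ergodic action $G \acts (X,\mu)$ with $\rh(X,\mu) = a$, a fully supported free ergodic measure $\nu$ with $\rh(A^G,\nu) > b$ which is weakly contained in $X$, and a finite $T \subseteq G$, such that $X$ realizes no marginal in some neighborhood of $\nu_T$.
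\end{thm}

In this example even approximate realization fails. Outside the class of Markov fields, that is the only way in which exact realization can fail.

\begin{thm} \label{THM EXACT}
Let $G \acts (X,\mu)$ be free and ergodic, and let $\nu$ be a fully supported invariant measure on $A^G$ which is not a Markov field. Then $X$ realizes every finite marginal of $\nu$ over $\cF$ if and only if $\nu$ is a weak$^*$ limit of laws of partitions which generate over $\cF$.
\end{thm}

Markov fields must be excluded. Take a non-uniform positive vector $p$ on $A$ and a non-Bernoulli ergodic $\Z$-action of entropy $\sH(p)$. By Theorem \ref{THM IND} the measure $p^\Z$ is a limit of laws of generators, yet no generator has distribution $p$.

\begin{cor} \label{COR CHAR}
Let $\nu$ be as in Theorem \ref{THM EXACT} and let $t > 0$. The following are equivalent.
\begin{enumerate}
\item[\rm (a)] Every free ergodic action of Rokhlin entropy less than $t$ realizes every finite marginal of $\nu$.
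\item[\rm (b)] For each $0 < s < t$, the measure $\nu$ is a weak$^*$ limit of measures isomorphic to Bernoulli shifts with a finite base of entropy $s$.
\end{enumerate}
\end{cor}

We do not know whether this corollary holds for all fully supported Markov fields over non-amenable groups. For amenable groups there is a complete answer for each individual marginal, in terms of the Kolmogorov--Sinai entropy $\ksh$.

\begin{thm} \label{THM AMEN}
Let $G$ be amenable and let $G \acts (X,\mu)$ be free and ergodic. Let $\pi$ be the $T$-marginal of a fully supported invariant measure on $A^G$, and set $h(\pi) = \max\{\ksh(A^G,\nu) : \nu_T = \pi\}$. Then $X$ realizes $\pi$ if and only if $\ksh(X,\mu) < h(\pi)$ or $X$ is isomorphic to a measure attaining the maximum.
\end{thm}

\subsection*{Outline}
As in \cite{S1}, we code along finite subequivalence relations built in the pseudo-group. Our starting point is a random partition with the desired statistics. We remove its randomness a little at a time, never changing those statistics, and we use the choices made along the way to store a generator. Section \ref{SECT RANDOM} describes the basic step and produces a factor which remains visible whatever choices are made later. Sections \ref{SECT TOWER} and \ref{SECT CODE} provide towers in that factor and codes to write on them, and Section \ref{SECT GEN} proves Theorem \ref{THM IND}. In Section \ref{SECT CORRECT} we turn approximate marginals into exact ones and prove Theorem \ref{THM EXACT}. The last three sections prove Theorems \ref{THM GK}, \ref{THM FAIL} and \ref{THM AMEN}.

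\section{Preliminaries}

The action $G \acts (X,\mu)$ is always ergodic and non-atomic, and null sets are ignored. A \emph{labeling} is a Borel map from $X$ to a finite set. The \emph{$W$-pattern} of a labeling $\alpha$ at $x$ is $(\alpha(gx))_{g \in W}$. We will often use Seward's theorem in the following form.

\begin{lem}[{\cite[Theorem 1.1]{S1}}] \label{LEM SEWARD}
If $\rh(X,\mu|\cF) < t$, then some labeling $\xi$ with $\sH(\xi) < t$ generates over $\cF$.
\end{lem}

Write $[E_G^X]$ for the group of Borel bijections $\theta$ of $X$ with $\theta(x) \in Gx$ for all $x$. Let $\cK$ be an invariant sub-$\sigma$-algebra. A bijection between two sets in $\cK$ is \emph{$\cK$-expressible} if its domain splits into countably many sets in $\cK$, on each of which it agrees with an element of $G$. Such maps preserve $\mu$, are closed under composition and inversion, and preserve every invariant $\sigma$-algebra containing $\cK$. Any two sets in $\cK$ of equal measure are related by such a map \cite[Lemmas 3.2, 3.3, 3.5]{S1}. An ergodic factor with an atom is finite. Hence $\cK$ is non-atomic if it contains a set of irrational measure, or sets of arbitrarily small positive measure.

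Exactness will come from the following consequence of Lyapunov's convexity theorem.

\begin{lem}[Dvoretzky--Wald--Wolfowitz \cite{DWW}] \label{LEM DWW}
Let $Y \subseteq X$ be Borel and let $\Omega$ be finite. Let $y \mapsto Q_y \in \Prob(\Omega)$ be Borel, and let $\varphi : Y \times \Omega \to \R^d$ be bounded and Borel. Then there is a Borel map $w : Y \to \Omega$ with $Q_y(w(y)) > 0$ and
$$\int_Y \varphi(y,w(y)) \, d\mu = \int_Y \sum_{w \in \Omega} Q_y(w) \varphi(y,w) \, d\mu.$$
\end{lem}

(To obtain the positivity clause, append to $\varphi$ the indicator of $Q_y(w) = 0$.)

A \emph{field} is a Borel map $P : X \to \Prob(A)$ with finite range, where $A$ is finite. It describes a random labeling $\omega$ of each orbit, in which distinct points $x$ receive independent labels with laws $P_x$. Its entropy is $\sH(P) = \int \sH(P_x)\, d\mu$. We say that $P$ \emph{fixes} the label of $x$ if $P_x$ is a point mass. A labeling $\alpha$ is \emph{compatible} with $P$ if $P_x(\alpha(x)) > 0$ for all $x$.

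A \emph{test of order $k$} is an expression
$$f(x,\omega) = f_0\big(x, \omega(\theta_1 x), \ldots, \omega(\theta_k x)\big),$$
where $\theta_i \in [E_G^X]$ and $f_0 : X \times A^k \to \R$ is bounded and Borel. We say that it \emph{reads} the points $\theta_i x$ at $x$. It is \emph{local} if each $\theta_i$ lies in $G$. For a field $P$ and a labeling $\alpha$ put
$$\langle f, P \rangle = \int \E f(x,\omega) \, d\mu, \qquad \langle f, \alpha \rangle = \int f(x,\alpha)\, d\mu.$$
Two fields or labelings \emph{agree on} a family $\cT$ of tests if they give equal values to each $f \in \cT$.

All of our constructions of generators go through the next theorem. It shows, for instance, that the partition may be dictated on any given set, provided that enough entropy remains on the complement.

\begin{thm} \label{THM FIELD}
Let $P$ be a field, let $\cT$ be a finite family of tests, and let $\xi$ be a labeling with $\sH(\xi) < \sH(P)$. Then there is a labeling $\alpha$, compatible with $P$ and agreeing with $P$ on $\cT$, such that $\xi$ is $\salg(\alpha)$-measurable.
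\end{thm}

\section{Removing randomness} \label{SECT RANDOM}

Let $\theta \in [E_G^X]$ and suppose that $Y, \theta Y, \ldots, \theta^{N-1}Y$ are disjoint Borel sets. The \emph{block} of $y \in Y$ is $(y, \theta y, \ldots, \theta^{N-1} y)$. A field $P$ gives the word on this block the law $\pi_y = \prod_{i < N} P_{\theta^i y}$. Two measures on $A^N$ are \emph{$k$-equivalent} if they have the same marginal on every set of at most $k$ coordinates.

\begin{lem} \label{LEM PURIFY}
Let $\cT$ be a finite family of tests of order at most $k$, and let $y \mapsto Q_y$ be Borel with $Q_y$ $k$-equivalent to $\pi_y$. Then there is a Borel map $w : Y \to A^N$ with $Q_y(w(y)) > 0$ such that the field obtained from $P$ by fixing the word $w(y)$ on the block of each $y$ agrees with $P$ on $\cT$.
\end{lem}

\begin{proof}
Join two distinct points of $Y$ if some test in $\cT$, at some $x$, reads a point from each of their blocks. This Borel graph has bounded degree, so it has a finite Borel proper coloring \cite{KST}. By treating the color classes one after another, we may assume that there are no edges.

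Fix $f \in \cT$, and let $X_f$ be the set of $x$ at which $f$ reads a point of some block. This block is unique; call its base point $y(x)$. For $x \in X_f$ and $w \in A^N$, let $\rho_f(x,w)$ be the change in $\E f(x,\omega)$ caused by fixing the word $w$ on that block. As a function of $w$, it depends on at most $k$ coordinates and has mean zero under $\pi_{y(x)}$. It therefore has mean zero under $Q_{y(x)}$. Set
$$\varphi_f(y,w) = \sum_{x \in X_f \,:\, y(x) = y} \rho_f(x,w),$$
a sum of at most $kN$ terms. Since $\mu$ is invariant, fixing words $w(y)$ on all blocks changes $\langle f,P \rangle$ by
$$\int_{X_f} \rho_f\big(x,w(y(x))\big)\, d\mu(x) = \int_Y \varphi_f(y,w(y))\, d\mu(y).$$
Lemma \ref{LEM DWW}, applied to $(\varphi_f)_{f \in \cT}$, makes all of these integrals vanish.
\end{proof}

Taking $N = 1$ and $Q_y = P_y$, we can fix compatible labels on any Borel set while preserving the values of finitely many tests. We now use this to decide all occurrences of certain rare patterns, while fixing very few labels.

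\begin{lem} \label{LEM MARKER}
Let $P$ be a field with $\sH(P) > 0$, let $\cT$ be a finite family of tests, and let $\epsilon > 0$. By fixing compatible labels on a set of measure less than $\epsilon$, one can obtain a field $P'$ which agrees with $P$ on $\cT$ and has the following property: there is a non-atomic invariant $\sigma$-algebra $\cK$ with $\cK \subseteq \salg(\alpha)$ for every $\alpha$ compatible with $P'$.
\end{lem}

\begin{proof}
Let $V$ be the set of points whose label is not fixed. Then $\mu(V) > 0$, and the maximum $\rho$ of $P_x(a)$ over $x \in V$ and $a \in A$ is less than $1$. Let $\eta > 0$ and pick $D \subseteq V$ with $0 < \mu(D) < \eta$. Almost every orbit meets $D$ in an infinite set, so there is a finite set $W = \{g_1,\ldots,g_m\} \subseteq G$ with
$$\int \rho^{|Wx \cap D|}\, d\mu < \eta.$$
For $w \in A^W$ let $f_w$ be the test indicating that the $W$-pattern at $x$ is $w$. These tests sum to $1$, so we may choose $w$ with $\langle f_w, P \rangle > 0$. Let $f'$ indicate that $\omega(gx) = w(g)$ for all those $g \in W$ with $gx \in D$. Then $\langle f',P \rangle < \eta$. Every step below will preserve the values of $\cT \cup \{f_w, f'\}$.

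First fix the labels on $D$. Now $f'$ is the indicator of a non-random set $R_0$ with $\mu(R_0) < \eta$. Given $R_{j-1}$, let $D_j$ be the set of points of $g_j R_{j-1}$ whose label is not yet fixed. Fix the labels on $D_j$, also preserving the test which indicates that $x \in D_j$ and $\omega(x) \neq w(g_j)$. Let $R_j$ be the set of $x \in R_{j-1}$ for which $g_j x$ has label $w(g_j)$. The extra test gives
$$\mu(R_{j-1} \setminus R_j) \geq (1-\rho)\mu(D_j).$$
Summing over $j$, we see that the labels fixed so far occupy measure less than $\eta + \eta/(1-\rho)$. For every labeling compatible with the resulting field, the set of points with $W$-pattern $w$ is exactly $R_m$. In particular $\mu(R_m) = \langle f_w,P \rangle$, so $0 < \mu(R_m) < \eta$.

Repeat this construction infinitely often, with $\eta$ decreasing so quickly that labels are fixed on a set of total measure less than $\min(\epsilon,\mu(V))$. The limit field $P'$ agrees with $P$ on $\cT$ by dominated convergence. Let $\cK$ be the invariant $\sigma$-algebra generated by the sets $R_m$ obtained in the successive repetitions.
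\end{proof}

\section{Towers in a factor} \label{SECT TOWER}

We have no control over the algebra $\cK$ just constructed. The next lemma shows that any non-atomic factor contains towers along which a given function on $X$ averages out. It takes over the role played by \cite[Proposition 5.4]{S1}.

\begin{lem} \label{LEM TOWER}
Let $\cK$ be a non-atomic invariant $\sigma$-algebra, let $\phi : X \to \R^d$ be bounded and Borel, and let $N = 2^n$. There are $Y \in \cK$ and a $\cK$-expressible $\theta \in [E_G^X]$ such that $\theta^N = \mathrm{id}$, the sets $\theta^i Y$, $0 \leq i < N$, partition $X$, and
$$\Big\| \frac{1}{N} \sum_{i < N} \phi \circ \theta^i - \int \phi\, d\mu \Big\|_2^2 \leq \Big(\frac23\Big)^n \Big\|\phi - \int \phi\, d\mu \Big\|_2^2.$$
\end{lem}

\begin{proof}
We first note that for non-null $Y_0 \in \cK$, the group $\Gamma$ of $\cK$-expressible bijections of $Y_0$ acts ergodically on $Y_0$. Indeed, for $g \in G$ the map $g : Y_0 \cap g^{-1}Y_0 \to gY_0 \cap Y_0$ extends to an element of $\Gamma$, because the complements in $Y_0$ of its domain and range have equal measure. So a $\Gamma$-invariant Borel set $C$ satisfies $GC \cap Y_0 = C$, and it is null or conull in $Y_0$. By considering the vector of least norm, it follows that the closed convex hull of the $\Gamma$-orbit of any function in $L^2(Y_0;\R^d)$ contains its mean.

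Assume that $\int \phi \, d\mu = 0$. We use induction on $n$, the case $n = 0$ being trivial. Given $Y$ and $\theta$, let $f$ be the restriction of $\frac1N \sum_i \phi \circ \theta^i$ to $Y$. All norms below use normalized measures. Split $Y$ into sets $Y_0, Y_1 \in \cK$ of equal measure, and let $\sigma : Y_0 \to Y_1$ be $\cK$-expressible. The functions $f_0 = f|_{Y_0}$ and $f_1 = f \circ \sigma$ have opposite means. Hence $\inf_{\gamma \in \Gamma} \langle f_0, f_1 \circ \gamma \rangle \leq 0$, and some $\gamma \in \Gamma$ satisfies
$$\big\| \tfrac12 (f_0 + f_1 \circ \gamma) \big\|_2^2 = \tfrac12 \|f\|_2^2 + \tfrac12 \langle f_0, f_1 \circ \gamma \rangle \leq \tfrac23 \|f\|_2^2.$$
For each $y \in Y_0$, concatenate the blocks of $y$ and $\sigma\gamma(y)$. The map which cycles through the new blocks is $\cK$-expressible, and it has the required properties with base $Y_0$.
\end{proof}

\section{Codes with prescribed marginals} \label{SECT CODE}

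The decoder will not know the field, so one code must serve for many product measures at once. We use a random assignment of words to messages, an idea familiar from coding for memories with defective cells \cite{KT}. The last step of the proof corrects approximate $k$-equivalence to exact $k$-equivalence. See \cite{AGM} for a correction of this kind without a constraint on the support.

\begin{lem} \label{LEM CODE}
For every finite $A$ and $\kappa > 0$ there is $\delta > 0$ with the following property. Let $\cP \subseteq \Prob(A)$ be finite, let $k \geq 1$, and let $N$ be sufficiently large in terms of these data. Then for every non-empty finite set $M$ there are sets $C_m \subseteq A^N$, $m \in M$, such that:
\begin{enumerate}
\item[\rm (i)] if $m \neq m'$, then every word of $C_m$ differs from every word of $C_{m'}$ in more than $2\delta N$ places;
\item[\rm (ii)] if $\pi$ is a product of $N$ members of $\cP$ and $\sH(\pi) \geq \log|M| + \kappa N$, then each $C_m$ carries a probability measure $Q \ll \pi$ which is $k$-equivalent to $\pi$.
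\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $|M| \leq |A|^N$, as otherwise empty sets will do. Choose $\delta$ so that, for large $N$, Hamming balls of radius $4\delta N$ have at most $e^{\kappa N/12}$ elements. Let $b$ be the size of a ball of radius $2\delta N$. Independently mark each word with probability $1/(2b)$ and give it a uniformly random color in $M$. Let $C_m$ consist of the marked words of color $m$ which have no other marked word within distance $2\delta N$. Then (i) holds, and each word lies in $C_m$ with the same probability $r \geq 1/(4b|M|)$.

By greedy coloring, split $A^N$ into at most $e^{\kappa N/12}$ classes, each consisting of words at mutual distance greater than $4\delta N$. Within one class the events $w \in C_m$ are independent.

Fix $m$, and fix $\pi$ as in (ii). By Hoeffding's inequality the set
$$\Omega = \{w : \pi(w) \leq e^{-\sH(\pi) + \kappa N/12}\}$$
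satisfies $\pi(\Omega) \geq 1 - e^{-cN}$, where $c > 0$ depends only on $\cP$ and $\kappa$. Let $Q_0$ be the restriction of $\pi/r$ to $\Omega \cap C_m$. For a class $J$ and a set $B \subseteq A^N$, the variable $Q_0(B \cap J)$ is a sum of independent terms lying in $[0, 4e^{-5\kappa N/6}]$, and its mean is $\pi(B \cap J \cap \Omega) \leq 1$. By Bernstein's inequality, it deviates from its mean by more than $e^{-\kappa N/6}$ with probability at most $2\exp(-e^{\kappa N/2}/12)$. There are only exponentially many choices of $m$, $\pi$, $J$ and a cylinder set $B$ on at most $2k$ coordinates. So we can choose the sets $C_m$ such that
\begin{equation} \label{EQN CYL}
|Q_0(B) - \pi(B)| \leq e^{-\kappa N/12} + e^{-cN}
\end{equation}
for all such $m$, $\pi$ and $B$.

For each $p \in \cP$ fix a real orthonormal basis of $L^2(p)$ containing $1$. Let $\chi_0 = 1, \chi_1, \ldots, \chi_\ell$ be the tensor products of basis functions having at most $k$ non-constant factors. They are orthonormal in $L^2(\pi)$ and bounded independently of $N$. Their span contains every function of at most $k$ coordinates, and $\ell \leq (N|A|)^k$. By (\ref{EQN CYL}), the matrix $(\int \chi_i\chi_j\, dQ_0)_{i,j}$ is exponentially close to the identity. Hence the system
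$$\sum_j c_j \int \chi_i \chi_j \, dQ_0 = \int \chi_i \, d\pi \qquad (0 \leq i \leq \ell)$$
has a solution exponentially close to $(1,0,\ldots,0)$. For large $N$ the function $\sum_j c_j\chi_j$ is positive on the support of $\pi$, and $Q = (\sum_j c_j \chi_j)\, Q_0$ is as required.
\end{proof}

\section{The generator theorem} \label{SECT GEN}

We first store $\xi$ with a small error. The test $e$ below marks places where the labeling may later be corrupted. It will be needed only in Section \ref{SECT TARGET}.

\begin{prop} \label{PROP APPROX}
Let $P$ be a field and let $\xi$ be a labeling with $\sH(\xi) < \sH(P)$. There is $\delta > 0$ such that the following holds. Let $\cK$ be a non-atomic invariant $\sigma$-algebra, $\cT$ a finite family of tests, $e$ a $\{0,1\}$-valued local test with $\langle e,P \rangle < \delta$, and $\epsilon > 0$. Then there are a labeling $\beta$ and a set $E$ with $\mu(E) < \epsilon$ such that:
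\begin{enumerate}
\item[\rm (i)] $\beta$ is compatible with $P$ and agrees with $P$ on $\cT$;
\item[\rm (ii)] if a labeling $\tilde\beta : X \to A$ equals $\beta$ on $\{x : e(x,\beta) = 0\}$, then $\xi$ coincides outside $E$ with a $\salg(\tilde\beta) \vee \cK$-measurable labeling.
\end{enumerate}
\end{prop}

\begin{proof}
Set $\kappa = (\sH(P) - \sH(\xi))/3$ and take $\delta$ from Lemma \ref{LEM CODE}. Say that $e$ reads the points $Wx$ at $x$. Choose $k \geq 2|W|$ bounding the orders of the tests in $\cT$. Let $q$ be the distribution of $\xi$, and put $\bar e(x) = \E\, e(x,\omega)$. For $N = 2^n$, apply Lemma \ref{LEM TOWER} to
$$\phi(x) = \big(\sH(P_x),\ -\log q(\xi(x)),\ \bar e(x)\big)$$
to obtain $Y$ and $\theta$.

Let $M$ be the set of words $m$ of length $N$ with $\prod_i q(m_i) \geq e^{-N(\sH(\xi) + \kappa)}$, so that $\log|M| \leq N(\sH(\xi) + \kappa)$. Call the block of $y$ \emph{good} if the word $m_y$ of $\xi$ on it lies in $M$ and $\sH(\pi_y) \geq N(\sH(P) - \kappa)$. The good blocks have total measure tending to $1$ as $N \to \infty$, and they satisfy $\sH(\pi_y) \geq \log|M| + \kappa N$. Take the sets $C_m$ from Lemma \ref{LEM CODE}, with $\cP$ the range of $P$. On a good block, let $Q_y \ll \pi_y$ be a measure on $C_{m_y}$ which is $k$-equivalent to $\pi_y$, chosen as a function of $(m_y,\pi_y)$. On the other blocks let $Q_y = \pi_y$.

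Put $e' = e - \bar e$ and add to $\cT$ the tests $e'(\theta^i x,\omega)\, e'(\theta^j x,\omega)$ for $i,j < N$. These have order at most $k$. Lemma \ref{LEM PURIFY} now gives a labeling $\beta$ satisfying (i). For a given $i$, the set $W\theta^i x$ meets $W\theta^j x$ for at most $|W|^2$ values of $j$. The added tests therefore give
$$\int \Big( \frac1N \sum_{i < N} e'(\theta^i x,\beta) \Big)^2 d\mu = \int \E \Big( \frac1N \sum_{i < N} e'(\theta^i x,\omega) \Big)^2 d\mu \leq \frac{|W|^2}{N}.$$
So the block averages of $e(\cdot,\beta)$ converge in $L^2$ to $\langle e,P \rangle < \delta$. Let $E$ be the union of the blocks which are not good or on which this average exceeds $\delta$. Then $\mu(E) < \epsilon$ for large $N$.

Given $\tilde\beta$, write the word $m$ on a block whenever the word of $\tilde\beta$ on it is within distance $\delta N$ of $C_m$. There is at most one such $m$; write a default word if there is none. The resulting labeling is $\salg(\tilde\beta) \vee \cK$-measurable, since $Y \in \cK$ and $\theta$ is $\cK$-expressible. It equals $\xi$ outside $E$.
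\end{proof}

\begin{proof}[Proof of Theorem \ref{THM FIELD}]
Apply Lemma \ref{LEM MARKER} with $\epsilon \log|A| < \sH(P) - \sH(\xi)$. We may thus assume that some non-atomic invariant $\cK$ lies in $\salg(\alpha)$ for every compatible $\alpha$. The measure $C \mapsto \int_C \sH(P_x)\, d\mu$ is non-atomic on $\cK$. So there is a partition of $X$ into sets $X_0,X_1,\ldots \in \cK$ such that the numbers $c_n = \int_{X_n} \sH(P_x)\, d\mu$ are positive and $c_0 > \sH(\xi)$. Regard $\xi_0 = \xi$ as taking values in a finite cyclic group, and fix $a_0 \in A$.

At stage $n$ we have a labeling $\xi_n$ with $\sH(\xi_n) < c_n$. We also have a field $P^n$ which agrees with $P$ on $\cT$ and is obtained from $P$ by fixing compatible labels on $X_0 \cup \cdots \cup X_{n-1}$. Let $\hat P$ equal $P$ on $X_n$ and fix the label $a_0$ elsewhere, so that $\sH(\hat P) = c_n$. For $f \in \cT$, let $\hat f(x,\beta)$ be the expected value of $f$ at $x$ when the points of $X_n$ are labeled by $\beta$ and the others are labeled randomly according to $P^n$. This is a test, and $\langle \hat f, \hat P \rangle = \langle f,P^n \rangle$.

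Apply Proposition \ref{PROP APPROX} to $\hat P$, $\xi_n$ and the tests $\hat f$, with $e = 0$. We obtain a labeling $\beta_n$ and a $\salg(\beta_n) \vee \cK$-measurable labeling $\xi_n'$ such that $\xi_{n+1} = \xi_n - \xi_n'$ vanishes outside a set as small as we wish. Arrange that this set has measure less than $2^{-n}$ and that $\sH(\xi_{n+1}) < c_{n+1}$. Fixing the labels $\beta_n$ on $X_n$ turns $P^n$ into a field $P^{n+1}$ with
$$\langle f,P^{n+1} \rangle = \langle \hat f,\beta_n \rangle = \langle f,P^n \rangle \qquad (f \in \cT).$$

Let $\alpha$ equal $\beta_n$ on $X_n$ for each $n$. It is compatible with $P$, and it agrees with $P$ on $\cT$ by dominated convergence. Since $\cK \subseteq \salg(\alpha)$ and $\beta_n = a_0$ outside $X_n$, all $\beta_n$ and $\xi_n'$ are $\salg(\alpha)$-measurable. So is $\xi$, because $\xi_0' + \cdots + \xi_n' = \xi - \xi_{n+1}$ converges to $\xi$ in measure.
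\end{proof}

\begin{proof}[Proof of Theorem \ref{THM IND}]
Assume that $1 \in T$. The left side of each required identity is the value of a test on $\alpha$, and the right side is its value on the constant field $p$. For finite $p$ the theorem thus follows from Lemma \ref{LEM SEWARD} and Theorem \ref{THM FIELD}.

For infinite $p$, put $p^{(j)} = (p_0,\ldots,p_{j-1},\sum_{i \geq j} p_i)$. Choose $j$ with $\sH(p^{(j)}) > \rh(X,\mu|\cF)$, and let $\alpha_j$ be a solution for $p^{(j)}$. Consider the field which keeps the labels less than $j$, and replaces the label $j$ by $j$ or $j+1$ with probabilities proportional to $p_j$ and $\sum_{i > j} p_i$. It satisfies the identities for $p^{(j+1)}$. By Lemma \ref{LEM PURIFY}, so does some compatible labeling $\alpha_{j+1}$. Continue in this way. The labelings stabilize at almost every point, and the limit satisfies the identities for $p$. It refines $\alpha_j$, so it generates over $\cF$.
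\end{proof}

\section{Correcting marginals} \label{SECT CORRECT}

From now on $G \acts (X,\mu)$ is free. For finite $W \ni 1$, call $D \subseteq X$ \emph{$W$-separated} if $Wx \cap D = \{x\}$ for all $x \in D$. We first show that auxiliary randomness costs almost no entropy.

\begin{lem} \label{LEM CHEAP}
For every $\epsilon > 0$ there is a labeling $\zeta$ with $\sH(\zeta) < \epsilon$ such that:
\begin{enumerate}
\item[\rm (i)] for every constant field and every finite family of local tests, some $\salg(\zeta)$-measurable labeling agrees with the field on those tests;
\item[\rm (ii)] for every finite $W \ni 1$, every $0 < s < 1$ and every labeling $\chi$, there is a $W$-separated set $D \in \salg(\zeta)$ of measure $s(1-s)^{|W|-1}$ which is independent of $\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
By a theorem of Seward and Tucker-Drob \cite{ST}, $X$ has a free factor of Rokhlin entropy less than $\epsilon$. Let $\zeta$ be a generator of this factor given by Lemma \ref{LEM SEWARD}. For (i), replace each function $f_0(\cdot,a_1,\ldots,a_k)$ by its conditional expectation on the factor. This changes neither the value of the test on labelings of the factor nor, by freeness, its value on a constant field. Now apply Lemma \ref{LEM PURIFY} in the factor.

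For (ii), apply (i) to the field on $\{0,1\}$ which gives the label $1$ probability $s$. Use the tests indicating that $\chi(x)$ has a given value and that $x$ is the only point of $Wx$ labeled $1$. Let $D$ be the set of points with the latter property.
\end{proof}

Fix a finite $T \ni 1$ and set $F = TT^{-1}$. For an invariant measure $\nu$ on $A^G$ and a finite $W \ni 1$, write
$$h_W(\nu) = \sH_\nu\big(\omega(1) \,\big|\, \omega|_{W \setminus \{1\}}\big).$$
If $\nu_F$ has full support, then $h_F(\nu) > 0$.

\begin{lem} \label{LEM CORRECT}
Let $\nu$ be invariant with $\nu_F$ of full support, and let $d > 0$. For each $n$, let $\alpha_n$ be an $A$-valued labeling of a free action and let $D_n$ be an $F$-separated set of measure $d$ in that action. Suppose that the distribution of the $F$-pattern of $\alpha_n$ converges to $\nu_F$, and that so does its conditional distribution on $D_n$. Then for large $n$ there are fields $P^n$ which fix the labels $\alpha_n$ outside $D_n$, whose random $T$-pattern has distribution exactly $\nu_T$, and which satisfy $\sH(P^n) \to d \cdot h_F(\nu)$.
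\end{lem}

\begin{proof}
For $u \in A^F$ and $t \in T$, define $u_t \in A^T$ by $u_t(g) = u(gt^{-1})$. Let $\Lambda$ be the linear map on signed measures with $\Lambda \delta_u = \sum_{t \in T} \delta_{u_t}$. Let $V$ be the space of signed measures on $A^F$ whose projection to $A^{F \setminus \{1\}}$ is zero.

We claim that the difference of the $T$-marginals of any two invariant measures lies in $\Lambda V$. Fix $a_0 \in A$. Given an invariant $\lambda$, let $\lambda^s$ be the invariant measure obtained by independently overwriting each coordinate with $a_0$ with probability $s$. Then $(1-s)\frac{d}{ds}\lambda^s_T$ is the sum, over $t \in T$, of the change in $\lambda^s_T$ caused by overwriting the coordinate $t$. By invariance this sum is $\Lambda(\bar\lambda^s_F - \lambda^s_F)$, where $\bar\lambda^s_F$ is obtained from $\lambda^s_F$ by overwriting the coordinate $1$. So the derivative lies in $\Lambda V$ for $s < 1$, and $\lambda^1_T - \lambda_T \in \Lambda V$. The claim follows because $\lambda^1$ does not depend on $\lambda$.

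Let $\pi_n$ be the distribution of the $T$-pattern of $\alpha_n$. Since $\pi_n \to \nu_T$, there are $v_n \in V$ with $v_n \to 0$ and $\Lambda v_n = \nu_T - \pi_n$. Let $m_n(u)$ be the measure of the set of $x \in D_n$ at which $\alpha_n$ has $F$-pattern $u$. Then $m_n' = m_n + v_n$ converges to $d\,\nu_F$, so it is positive for large $n$. For $x \in D_n$, let $P^n_x$ be the conditional law under $m_n'$ of the coordinate $1$, given that the other coordinates equal $\alpha_n(gx)$, $g \in F \setminus \{1\}$. These points $gx$ lie outside $D_n$, and $v_n \in V$. Hence the random $F$-pattern on $D_n$ is distributed according to $m_n'$, and $\sH(P^n) \to d \cdot h_F(\nu)$.

The $T$-pattern changes only on the sets $t^{-1}D_n$, $t \in T$, and these are disjoint. If $x \in D_n$ has $F$-pattern $u$, then $t^{-1}x$ has $T$-pattern $u_t$. So the new distribution of the $T$-pattern is $\pi_n + \Lambda(m_n' - m_n) = \nu_T$.
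\end{proof}

\begin{cor} \label{COR CRIT}
In Lemma \ref{LEM CORRECT}, suppose that all of the actions are $G \acts (X,\mu)$. Suppose there are labelings $\zeta_n$ with $\limsup_n \sH(\zeta_n) < d \cdot h_F(\nu)$ such that $(\alpha,\zeta_n)$ generates over $\cF$ whenever $\alpha : X \to A$ equals $\alpha_n$ outside $D_n$. Then $X$ realizes $\nu_T$ over $\cF$.
\end{cor}

\begin{proof}
For large $n$, apply Theorem \ref{THM FIELD} to $P^n$, $\zeta_n$ and the indicators of the $T$-patterns.
\end{proof}

For example, if $\rh(X,\mu|\cF) = 0$ then each $\zeta_n$ can itself be taken to generate over $\cF$. Choosing $D_n$ by Lemma \ref{LEM CHEAP}, we see that $X$ then realizes over $\cF$ all finite marginals of every fully supported measure that it weakly contains.

The next proof compares the information erased on $D_n$ with the room created there, in the spirit of the Lanford--Ruelle theorem \cite{LR}.

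\begin{proof}[Proof of Theorem \ref{THM EXACT}]
Necessity is clear. Conversely, let $\alpha_n$ generate over $\cF$ and have laws $\nu_n \to \nu$. Since $\nu$ is not a Markov field, there is a finite $W \supseteq F$ with $h_W(\nu) < h_F(\nu)$. Set $d = 2^{-|W|}$. By Lemma \ref{LEM CHEAP} there are labelings $\zeta_n'$ with $\sH(\zeta_n') \to 0$, and $W$-separated sets $D_n \in \salg(\zeta_n')$ of measure $d$ which are independent of the $W$-pattern of $\alpha_n$.

Let $\cF_n$ be the invariant $\sigma$-algebra generated by $\cF$, $D_n$ and the restriction of $\alpha_n$ to $X \setminus D_n$. At $x \in D_n$ it determines $\alpha_n(gx)$ for all $g \in W \setminus \{1\}$. Therefore
$$\rh(X,\mu|\cF_n) \leq \sH(\alpha_n|\cF_n) \leq d \cdot h_W(\nu_n) \longrightarrow d \cdot h_W(\nu).$$
Lemma \ref{LEM SEWARD} gives labelings $\xi_n$ which generate over $\cF_n$ and satisfy $\limsup_n \sH(\xi_n) \leq d \cdot h_W(\nu)$. Apply Corollary \ref{COR CRIT} with $\zeta_n = (\xi_n,\zeta_n')$.
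\end{proof}

\section{The Grillenberger--Krengel theorem} \label{SECT TARGET}

We keep the notation $1 \in T$ and $F = TT^{-1}$. When the target has a Bernoulli direct factor, we store the generator in that factor, protected against the errors which the correction will introduce.

\begin{prop} \label{PROP SPLIT}
Let $\nu$ be invariant with $\nu_F$ of full support. Suppose there is an isomorphism $\Phi$ from a product $Z \times (L^G,q^G)$ to $(A^G,\nu)$, where $L$ is finite, $Z$ is weakly contained in $X$, and $\rh(X,\mu|\cF) < \sH(q)$. Then $X$ realizes $\nu_T$ over $\cF$.
\end{prop}

\begin{proof}
Let $\xi$ generate over $\cF$ with $\sH(\xi) < \sH(q)$. Let $\delta$ be given by Proposition \ref{PROP APPROX} for $\xi$ and the constant field $q$. Since $\Phi$ is invertible, there are a finite $W \subseteq G$ and a map $\psi : A^W \to L$ such that $\psi(\Phi(z,b)|_W) \neq b(1)$ with probability less than $\delta/2$. Fix $0 < s < \min(1,\delta/(2|W|))$ and put $d = s(1-s)^{|F|-1}$.

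Approximate $\Phi(z,b)(1)$ in measure by functions of finitely many coordinates of $b$ and finitely many translates of a labeling of $Z$. By weak containment, these labelings of $Z$ can be imitated in $X$. We thereby obtain labelings $\chi_n$ of $X$, finite sets $W_n \subseteq G$, and rules $\phi_n$ which turn $L$-valued labelings into $A$-valued ones, with two properties. First, $\phi_n(\beta)(x)$ is a function of the $W_n$-patterns of $\chi_n$ and $\beta$ at $x$. Second, if $\omega$ is the random labeling given by the constant field $q$, then the joint law of $(\phi_n(\omega),\omega)$ converges to the law of $(\Phi(z,b),b)$.

Use Lemma \ref{LEM CHEAP} to choose an $F$-separated set $D_n$ of measure $d$ which is independent of the $W_nF$-pattern of $\chi_n$. The distribution of the $F$-pattern of $\phi_n(\omega)$ is then unchanged by conditioning on $D_n$, and it converges to $\nu_F$. Let $\cT_n$ consist of the indicators of the $F$-patterns of $\phi_n(\omega)$, together with their products with $1_{D_n}$. Let $e_n(x,\beta)$ equal $1$ if $Wx$ meets $D_n$, or if $\psi$ applied to the $W$-pattern of $\phi_n(\beta)$ at $x$ differs from $\beta(x)$; let it equal $0$ otherwise. This is a local test, and for large $n$ its value on the field $q$ is less than $s|W| + \delta/2 < \delta$.

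Choose sets $S_n$ of irrational measure tending to $0$. Apply Proposition \ref{PROP APPROX} with $\cK = \salg(1_{S_n})$, $\cT_n$, $e_n$ and $\epsilon = 1/n$ to obtain $\beta_n$ and $E_n$. Then $\alpha_n = \phi_n(\beta_n)$ and $D_n$ satisfy the hypotheses of Lemma \ref{LEM CORRECT}. Let $\zeta_n$ record membership in $S_n$, membership in $E_n$, and the value of $\xi$ on $E_n$. Then $\sH(\zeta_n) \to 0$.

Suppose that $\alpha$ equals $\alpha_n$ outside $D_n$. Applying $\psi$ to its $W$-patterns gives a labeling $\tilde\beta$ which equals $\beta_n$ wherever $e_n(\cdot,\beta_n) = 0$. So $\xi$ is $\salg(\alpha,\zeta_n)$-measurable, and Corollary \ref{COR CRIT} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM GK}(i)]
In a splitting $(A^G,\nu) \cong Z \times (L^G,q^G)$, the factor $Z$ is weakly contained in $X$. Joining generators shows that $\rh(A^G,\nu) \leq \rh(Z) + \sH(q)$. So Proposition \ref{PROP SPLIT} applies once $\rh(Z)$ is small enough.
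\end{proof}

\begin{proof}[Proof of Corollary \ref{COR CHAR}]
Applying (a) to Bernoulli shifts gives (b). Conversely, let $\rh(X,\mu) < s < t$, and let $\nu_n \to \nu$ be as in (b). For each $T$ and all large $n$ the marginal $(\nu_n)_F$ has full support, so $X$ realizes $(\nu_n)_T$ by Proposition \ref{PROP SPLIT}. Thus $\nu$ is a limit of laws of generators, and Theorem \ref{THM EXACT} gives (a).
\end{proof}

For clause (ii) we sample $\nu$ in a random order. Random orders were used to compute the entropy of Gibbs measures by Alpeev \cite{Al} and by Austin and Podder \cite{APo}. We need Seward's bound \cite{S3}: if $\nu$ is free and $(u(g))_{g \in G}$ are independent uniform variables on $[0,1]$, then
\begin{equation} \label{EQN PERC}
\rh(A^G,\nu) \leq \E_u\, \sH_\nu\big(\omega(1) \,\big|\, \omega|_{\{g \,:\, u(g) < u(1)\}}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{THM GK}(ii)]
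For a partial configuration $\tau$ with finite domain in $G \setminus \{1\}$, let $\gamma(\tau)$ be the conditional law of $\omega(1)$ given $\tau$. Deleting a coordinate $g$ from $\tau$ replaces $\gamma(\tau)$ by an average over the possible values at $g$, so by (\ref{EQN INF}) it moves $\gamma(\tau)$ by at most $\Delta(g)$. Hence (\ref{EQN INF}) holds for partial configurations with different domains, if ``undefined'' is counted as a value. It follows that $\gamma$ extends continuously, with the same bound, to all partial configurations. By martingale convergence, $\gamma(\omega|_S)$ is the conditional law of $\omega(1)$ given $\omega|_S$ for every $S \subseteq G \setminus \{1\}$.

Let $\omega$ have law $\nu$ and be independent of $u$. By (\ref{EQN PERC}) we can fix a rational $0 < s < 1$ with
$$h := \E\Big[ 1_{\{u(1) \leq 1-s\}} \cdot \sH\big(\gamma(\omega|_{\{g \,:\, u(g) < u(1)\}})\big) \Big] > \rh(X,\mu|\cF).$$
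Below, $n$ ranges over the integers for which $sn$ is an integer. Let $W_n \ni 1$ be finite sets increasing to $G$.

\emph{Step 1: sampling in $n$ rounds.} Put $\iota(g) = \lceil n u(g) \rceil$. Define a random $\omega_n \in A^G$ as follows. In round $i$, the sites $g$ with $\iota(g) = i$ receive conditionally independent labels with laws $\gamma(\tau_g)$. Here $\tau_g(w) = \omega_n(wg)$, defined for those $w \in W_n$ with $\iota(wg) < i$.

Given $u$, we generate $\omega$ and $\omega_n$ together. We go round by round, and within each round we follow a fixed enumeration of $G$. At $g$ we optimally couple $\gamma(\tau_g)$ with the $\nu$-conditional law of $\omega(g)$ given the coordinates of $\omega$ already generated. Then $\omega$ has law $\nu$ and is independent of $u$. Set
$$\epsilon_i = \sup_{g \in G} \Pr\big[\iota(g) \leq i,\ \omega(g) \neq \omega_n(g)\big], \qquad \eta_n = \frac{\|\Delta\|_1}{n} + \sum_{w \notin W_n} \Delta(w).$$
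Suppose that $\iota(g) = i$. The two partial configurations used at $g$ can differ at $w$ only if $w \notin W_n$, or $\iota(wg) = i$, or an earlier round produced a disagreement at $wg$. The history of the earlier rounds has the same law given $\iota(g) = i$ as given $\iota(g) \geq i$. So for $0 < r < 1$ and $i \leq (1-r)n$,
$$\epsilon_i \leq \epsilon_{i-1} + \frac1n \Big( \|\Delta\|_1 \frac{\epsilon_{i-1}}{r} + \eta_n \Big), \qquad \text{whence} \qquad \epsilon_i \leq e^{\|\Delta\|_1/r} \eta_n.$$
The remaining rounds contribute at most $r + 1/n$. Since $\eta_n \to 0$ and $r$ is arbitrary,
\begin{equation} \label{EQN COUPLE}
\sup_{g \in G} \Pr[\omega(g) \neq \omega_n(g)] \longrightarrow 0.
\end{equation}
Put $h_{n,i} = \E[1_{\{\iota(1) = i\}} \sH(\gamma(\tau_1))]$. These numbers are positive since $\nu$ has full support. By (\ref{EQN COUPLE}) and the continuity of $\gamma$, we have $\sum_{i \leq (1-s)n} h_{n,i} \to h$.

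\emph{Step 2: carrying out the rounds in $X$.} For large $n$, choose finite probability vectors $p^i$, $i \leq (1-s)n$, with $\sH(p^i) < h_{n,i}$ and $\sum_i \sH(p^i) > \rh(X,\mu|\cF)$. Seward's theorem, applied to their product, gives labelings $\xi_i$ with $\sH(\xi_i) < h_{n,i}$ which together generate over $\cF$. Let $\xi_i$ be constant for $i > (1-s)n$.

Put $V_i = W_n^{\,n-i}F$. By Lemma \ref{LEM CHEAP}, there are a labeling $\zeta_n$ with $\sH(\zeta_n) < 1/n$ and a $\salg(\zeta_n)$-measurable $\chi : X \to \{1,\ldots,n\}$ whose $V_0$-pattern is uniformly distributed. We define $\alpha_n$ on $\chi^{-1}(i)$ for $i = 1,\ldots,n$ in turn, maintaining the following property. After round $i$, the joint $V_i$-pattern of $\chi$ and the labels assigned so far has the same distribution as the restriction to $V_i$ of $\iota$ and the first $i$ rounds of $\omega_n$.

In round $i$, consider the field which follows the rule of Step 1 on $\chi^{-1}(i)$ and fixes a label $a_0$ elsewhere. We have $V_{i-1} = W_nV_i \supseteq W_n$, and the action is free. So this field has entropy $h_{n,i}$, and labeling $\chi^{-1}(i)$ randomly according to it gives the required distribution on $V_i$. Theorem \ref{THM FIELD} provides a compatible labeling $\beta_i$ which gives the same distribution and for which $\xi_i$ is $\salg(\beta_i)$-measurable. Set $\alpha_n = \beta_i$ on $\chi^{-1}(i)$.

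Finally, let $D_n$ be the set of $x$ such that $x$ is the only point of $Fx$ at which $\chi > (1-s)n$. It is $F$-separated and has measure $s(1-s)^{|F|-1}$. By (\ref{EQN COUPLE}) and the independence of $\omega$ and $u$, the hypotheses of Lemma \ref{LEM CORRECT} hold. If $\alpha$ equals $\alpha_n$ outside $D_n$, then $\beta_i$ is $\salg(\alpha,\zeta_n)$-measurable for every $i \leq (1-s)n$. So $(\alpha,\zeta_n)$ generates over $\cF$, and Corollary \ref{COR CRIT} completes the proof.
\end{proof}

\section{A counterexample over free groups}

Our target will be a noisy expander code in the sense of Sipser and Spielman \cite{SS}. Austin, Bowen and Shriver \cite{ABS} used the separation of codewords to rule out Bernoulli direct factors of parity-check subshifts. We use the same mechanism to rule out a neighborhood of a marginal.

We need three facts about the sofic entropy $h_\Sigma$ along a sofic approximation $\Sigma$. For ergodic actions it is at most the Rokhlin entropy \cite{B,AS}. For an action with a finite generator, taking the product with a Bernoulli shift with finite base adds the entropy of the base \cite[Theorem 8.1]{B}. The topological sofic entropy of a subshift is the supremum of $h_\Sigma$ over its invariant measures \cite{KL}.

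\begin{proof}[Proof of Theorem \ref{THM FAIL}]
\emph{The action.} Embed $G$ with finite index in $\mathrm{SL}_2(\Z)$, and let $G_n$ be the kernel in $G$ of reduction modulo $3^n$. The action on $Z = \varprojlim G/G_n$ is free and ergodic, and it has spectral gap by Selberg's theorem (see \cite{Lu}). Its Rokhlin entropy is $0$, since the identity fibers over $G/G_n$ generate along any subsequence of $n$, and their measures tend to $0$.

Let $\Sigma$ be the sofic approximation $(G/G_n)$. Every labeling of $Z$ is approximated by labelings of $G/G_n$, so $h_\Sigma(Z) \geq 0$. Choose a finite base $(L,q)$ with $\sH(q) = a$, and put $X = Z \times (L^G,q^G)$. This action is free and ergodic, and by the facts above $\rh(X,\mu) = a$.

For any Bernoulli shift $B$, the representation $L^2(Z \times B) \ominus L^2(Z)$ embeds in a multiple of the regular representation. Since $G$ is non-amenable and $Z$ has spectral gap, a high power of a lazy symmetric random walk gives a list $s_1,\ldots,s_m \in G$ such that $\frac1m \sum_j s_j$ has norm at most $1/16$ on $L^2_0(Z \times B)$ for every $B$. By repeating the list we may assume that $4$ divides $m$.

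\emph{The target.} Choose a finite field $\FF$ with $|\FF| \geq m$ and $\frac m2 \log|\FF| > b$. Let $A \leq \FF^m$ be a Reed--Solomon code of dimension $3m/4$, so that each non-zero word of $A$ has at least $m/4$ non-zero entries. Say that an $A$-valued labeling $\alpha$ \emph{passes} at $x$ if the vector $(\alpha(s_jx)_j)_{j \leq m}$ lies in $A$, and \emph{fails} at $x$ otherwise. Passing amounts to $m/4$ linear conditions, so at least $|\FF|^{m|G:G_n|/2}$ labelings of $G/G_n$ pass everywhere. By the variational principle there is an invariant measure $\nu_0$ on $A^G$ which passes almost surely and has $h_\Sigma(\nu_0) > b$. In particular, $\nu_0$ is a limit of laws of labelings of the sets $G/G_n$, and hence of $X$.

Fix $0 < \eta < 1/64$ with $\sH(2\eta,1-2\eta) + 2\eta\log|A| < a$. Let $\kappa \in \Prob(A)$ have full support and satisfy $m(1-\kappa(0)) < \eta$. Let $\nu$ be the law of the sum of independent samples of $\nu_0$ and $\kappa^G$. The noise makes $\nu$ free and fully supported, and $\nu$ fails with probability less than $\eta$. Applying Lemma \ref{LEM PURIFY} to noisy versions of the labelings above shows that $\nu$ is weakly contained in $X$. Since $X$ has spectral gap, $\nu_0$ and $\nu$ are ergodic. The sum and the noise together generate $\nu_0 \times \kappa^G$, so
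$$b + \sH(\kappa) < h_\Sigma(\nu_0 \times \kappa^G) \leq \rh(A^G,\nu) + \sH(\kappa).$$
Thus $\rh(A^G,\nu) > b$.

\emph{The obstruction.} Let $T = \{1,s_1,\ldots,s_m\}$. It suffices to show that a labeling $\alpha : X \to A$ which fails on a set of measure less than $\eta$ is not generating.

Let $\beta$ be an $A$-valued labeling of some $Z \times B$ which fails on a set of measure at most $2\eta$. Define its weight to be $w = \frac1m \sum_j \Pr[\beta_j \neq 0]$. Put $U = \{\beta \neq 0\}$ and $U' = \{x : (\beta(s_jx)_j)_j \neq 0\}$. Then $\Pr(U) \leq 4w$ and $\Pr(U') \leq v := 4w + 2\eta$. If $\beta(s_jx)_j \neq 0$ then $x \in U' \cap s_j^{-1}U$, so the spectral bound gives
$$w \leq \frac1m \sum_j \Pr(U' \cap s_j^{-1}U) \leq v^2 + \frac{v}{16}.$$
When $v \leq 1/16$ this yields $w \leq v/8$, that is, $w \leq \eta/2$. So $w$ cannot lie in the non-empty interval $(\eta/2,\ 1/64 - \eta/2]$.

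Let $B$ carry independent samples $\omega,\omega'$ of $q^G$ and independent uniform variables $(u(g))_{g \in G}$. For $0 \leq t \leq 1$, let $\omega^t(g)$ equal $\omega'(g)$ if $u(g) < t$ and $\omega(g)$ otherwise. By linearity, $\beta_t = \alpha(z,\omega) - \alpha(z,\omega^t)$ fails on a set of measure at most $2\eta$. Its weight is $0$ at $t = 0$. The weight is continuous in $t$, because $(z,\omega^t)$ always has law $\mu$ and $\alpha$ is approximated in measure by functions of $z$ and finitely many coordinates. So the weight of $\beta_1$ is at most $\eta/2$, and
$$\Pr[\alpha(z,\omega) \neq \alpha(z,\omega')] \leq 2\eta.$$
Hence $\alpha$ differs from a function of $z$ on a set of measure at most $2\eta$. If $\alpha$ were generating, then sub-additivity \cite[Corollary 1.4]{S1} and Fano's inequality would give
$$a = \rh(X,\mu) \leq \rh(Z) + \sH(\alpha|\Borel(Z)) \leq \sH(2\eta,1-2\eta) + 2\eta\log|A|,$$
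contrary to the choice of $\eta$.
\end{proof}

\section{Prescribed marginals and amenable groups}

Let $G$ be amenable. Rokhlin entropy and Kolmogorov--Sinai entropy coincide for free ergodic actions \cite{ST}. Factors of Bernoulli shifts are isomorphic to Bernoulli shifts, and these are classified by entropy \cite{OW}. We also use a theorem of Downarowicz, Thouvenot and Weiss \cite[Theorem 1.2]{DTW}: for $c > 0$, every invariant measure on $A^G$ of entropy at least $c$ is a weak$^*$ limit of measures isomorphic to Bernoulli shifts of entropy $c$.

\begin{proof}[Proof of Theorem \ref{THM AMEN}]
The law of a generator is isomorphic to $X$, so the condition is necessary. It is clearly sufficient when $X$ is isomorphic to a maximizing measure. So suppose that $\ksh(X,\mu) < h(\pi)$. Entropy is affine, so by mixing a maximizing measure with a fully supported one we get a fully supported $\nu$ with $\nu_T = \pi$ and $c := \ksh(A^G,\nu) > \ksh(X,\mu)$. It suffices to realize all finite marginals of $\nu$, so we may assume that $1 \in T$. Put $F = TT^{-1}$.

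Let $\nu_n \to \nu$ be isomorphic to Bernoulli shifts of entropy $c$, and let $\alpha_n$ be the labeling $\omega \mapsto \omega(1)$ of $(A^G,\nu_n)$. By Lemma \ref{LEM CHEAP}, there are $FF^{-1}$-separated sets $D_n$, independent of the $FF^{-1}$-pattern of $\alpha_n$, with a common measure $0 < d < 1/2$ so small that
$$c - \sH(d,1-d) - d\log|A| > \ksh(X,\mu).$$
Apply Lemma \ref{LEM CORRECT} with $F$ in place of $T$, and for one large $n$ let $\nu'$ be the law of the random labeling given by $P^n$. Then $\nu'_F = \nu_F$. The measure $\nu'$ is a factor of the product of $\nu_n$ with a Bernoulli shift, so it is isomorphic to a Bernoulli shift with finite base. The random labeling differs from $\alpha_n$ with probability at most $d$, so $\ksh(A^G,\nu') > \ksh(X,\mu)$ by the choice of $d$. By Proposition \ref{PROP SPLIT}, $X$ realizes $\nu'_T = \nu_T$.
\end{proof}

\end{document}
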